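\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\nsc}{n_{\mathrm{sc}}}

\title{A Short Proof of the Optimal Rate\\ for Private Median Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit median estimation under pure differential privacy, for distributions
whose density is bounded below near the median and which are otherwise
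arbitrary. Tzamos, Vlatakis-Gkaragkounis and Zadik obtained the sample
complexity of this problem by extending a private algorithm from typical
inputs to all inputs. We show that the plain exponential mechanism attains
their rate. The proof takes less than a page and uses only Hoeffding's
inequality at a single point and the generating function of a binomial. The
estimator needs no smoothing and no knowledge of the density parameters, and it
runs in $O(n\log n)$ time. All three terms of the matching lower bound follow
from one lemma. We also show that the lower bound, as originally stated, fails
at two edges of the parameter range, and we prove a corrected statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Figures such as a typical income or a typical hospital stay are computed from
records that are meant to remain confidential. Differential privacy
\cite{DMNS06} turns this requirement into a constraint on the estimator, and one
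would like to know how many additional samples the constraint costs. The median
is a natural case to study. It makes sense for heavy-tailed data, yet a single
record can move the empirical median across its whole range, so noise calibrated
to the worst case destroys the estimate.

Tzamos, Vlatakis-Gkaragkounis and Zadik \cite{TVZ20} answered this question under
a purely local assumption on the distribution. Their estimator and its analysis
are long. The purpose of this paper is to give a short and elementary proof of
their theorem.

\medskip\noindent\textbf{Our model.}
We work in the model of \cite{TVZ20}. For $X,X'\in\mathbb{R}^n$, let $d_H(X,X')$
be the number of coordinates in which they differ.

\begin{definition}
A randomized algorithm $\A$ is $\epsilon$-differentially private if
$\Prob(\A(X)\in S)\le e^{\epsilon d_H(X,X')}\,\Prob(\A(X')\in S)$ for all
$X,X'\in\mathbb{R}^n$ and all measurable $S$.
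\end{definition}

Fix $L,r,R>0$ with $Lr\le\frac12$.

\begin{assumption}\label{ass}
The distribution $\D$ has a unique median $m=m(\D)$, which lies in $[-R,R]$. On
$[m-r,m+r]$, it has a density that is at least $L$.
\end{assumption}

Such distributions are called \emph{admissible}. An algorithm is
\emph{$(\alpha,\beta)$-accurate} if, given $n$ independent samples from any
admissible $\D$, its output $\hat m$ satisfies
$\Prob(|\hat m-m(\D)|\ge\alpha)\le\beta$.

\subsection{Our contributions}

The rate found in \cite{TVZ20} is the sum of the three quantities
\[
T_1=\frac{\log(1/\beta)}{L^2\alpha^2},\qquad
T_2=\frac{\log(1/\beta)}{\epsilon L\alpha},\qquad
T_3=\frac{\log(R/\alpha+1)}{\epsilon Lr}.
\]
Logarithms are natural, and all implied constants are absolute.

\begin{theorem}\label{thm:up}
Let $\epsilon\in(0,1]$. There is an $\epsilon$-differentially private algorithm,
depending only on $\epsilon$ and $R$, that runs in $O(n\log n)$ time and is
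$(\alpha,\beta)$-accurate for all $\alpha\in(0,r)$ and $\beta\in(0,\frac12)$ with
$n\ge45\,(T_1+T_2+T_3)$.
\end{theorem}

This is the upper bound of \cite[Theorems 1.3 and 3.1]{TVZ20}, with two
improvements. The algorithm there must be given $L$ and $r$, and its worst-case
running time is $O(n^4)$.

\begin{theorem}\label{thm:low}
Let $\epsilon\in(0,1]$, $\alpha\in(0,\min\{R,r\})$ and $\beta\in(0,\frac12)$, and
suppose that
\begin{equation}\label{eq:star}
\beta\le\tfrac13\quad\text{or}\quad\alpha\le R/2 .
\end{equation}
Then every $\epsilon$-differentially private $(\alpha,\beta)$-accurate algorithm
uses
\[
n=\Omega\big((1-2Lr)\,T_1+T_2+T_3\big)
\]
samples. If $16L\alpha\le1-2Lr$, the factor $1-2Lr$ can be omitted.
\end{theorem}

The bounds therefore match whenever $Lr$ is bounded away from its largest
possible value $\frac12$. For any $Lr<\frac12$, they also match once $\alpha$ is
small enough. The lower bound in \cite[Theorems 1.4 and 3.1]{TVZ20} is stated
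without the factor $1-2Lr$ and without \eqref{eq:star}. In that form it is false.
Section~\ref{sec:edges} shows that neither qualification can be removed, and
that $1-2Lr$ is the best possible factor in terms of $Lr$.

\subsection{Our approach and techniques}

Let $N(t)$ be the number of samples that are at most $t$. The estimator is the
exponential mechanism for the median \cite{MT07,Smi11}. It draws $\hat m$ from
the density $f_X=w/Z$ on $[-R,R]$, where $w(t)=e^{-\epsilon|N(t)-n/2|/2}$ and $Z$
normalizes. Its privacy and its running time are immediate, so only accuracy is
at issue.

The usual way to prove accuracy is to bound $Z$ from below by finding an
interval on which $w$ is large. Under Assumption~\ref{ass} every such interval
may be arbitrarily short, since the density of $\D$ has no upper bound. This is
why earlier analyses smooth the mechanism or add a hypothesis on $\D$.

We never estimate $Z$ in absolute terms. We compare it with the weight at one
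fixed point, and let the unknown scale cancel. Put $h=\alpha/3$ and $b=m+2h$. In
the \textbf{first step}, Hoeffding's inequality places the empirical median to
the left of $m+h$. From there on $w$ is nonincreasing, so $Z\ge h\,w(b)$ and
\[
f_X(t)\le\frac{w(t)}{h\,w(b)}
=\frac1h\exp\Big(-\frac\epsilon2\,\#\{i:b<X_i\le t\}\Big)\qquad(t\ge b).
\]
In the \textbf{second step}, we take the expectation of the right side. The count
is binomial, so this is an exact computation, and it remains only to integrate
over $t$. The first step costs $T_1$ samples. Values of $t$ near the median cost
$T_2$, and distant values cost $T_3$.

Nothing has to hold for many values of $t$ at once. The proof thus needs no
typical set, no uniform convergence of the empirical distribution function, no
union bound over bins or scales, and no estimate of the gaps between samples.

\subsection{Further Related Work}

Assumption~\ref{ass} goes back to Avella-Medina and Brunel \cite{AMB19}, who
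worked with approximate differential privacy. The proof in \cite{TVZ20} defines
a flattened Laplace mechanism on a set of typical inputs and extends it by a
lemma of Borgs, Chayes, Smith and Zadik \cite{BCSZ18}. It then develops a
combinatorial algorithm to sample from the extension. We use none of these steps.

The closest work concerns the exponential mechanism, whose good performance for
the median is well known. Asi and Duchi \cite[Section 5.1]{AD20} analyze a
smoothed version. They recover the non-private rate when
$\epsilon\gg\log n/\sqrt n$, which is a logarithmic factor from optimal. Lalanne,
Garivier and Gribonval \cite{LGG23a} analyze the unsmoothed version through the
smallest gap between samples. They need an upper bound on the density, and their
tail bound has a prefactor of order $n$. Ramsay, Jagannath and Chenouri
\cite{RJC22} prove a general deviation bound for depth-based medians, and point
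out that in dimension one it matches the rate of \cite{TVZ20}. As stated, their
bound assumes a Lipschitz population depth, which here means a bounded density,
and it contains factors of $\log n$. Widened variants of the mechanism, designed
for concentrated data, are studied in \cite{AMSSV20,FGTV26}. Our contribution is
the analysis, which removes the logarithms, the smoothing and the upper bound on
the density together.

Two earlier ideas are related to that analysis. Bassily, Smith and Thakurta
\cite{BST14} study the exponential mechanism for convex losses by comparing
distant and nearby points along a ray. Drechsler et al.\ \cite{DGMSS21} treat
sampling error and privacy error jointly, using the binomial law of a rank.

Our lower bounds use standard tools: packing \cite{HT10,BD14} and coupling
\cite{KV18}, combined as in the private Le Cam and Fano inequalities of
\cite{ASZ20,LGG23b}. The hard distributions for $T_2$ and $T_3$ are those of
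\cite{TVZ20}.

\section{Preliminaries: The Exponential Mechanism}

We recall the mechanism of McSherry and Talwar, with its proof.

\begin{proposition}[\cite{MT07}]\label{prop:em}
Let $u_X:[-R,R]\to\mathbb{R}$ be bounded and measurable, with
$|u_X(t)-u_{X'}(t)|\le d_H(X,X')$ for all $X,X',t$. Then sampling from the
density proportional to $e^{-\epsilon u_X(t)/2}$ on $[-R,R]$ is
$\epsilon$-differentially private.
\end{proposition}

\begin{proof}
Replacing $X$ by $X'$ changes both the weight and its integral by a factor of at
most $e^{\epsilon d_H(X,X')/2}$.
\end{proof}

The upper bound uses two facts about $Y\sim\mathrm{Binom}(n,p)$. The first is
Hoeffding's inequality \cite{Hoe63}:
$\Prob(Y\le n(p-\delta))\le e^{-2n\delta^2}$ for $\delta\ge0$. The second is
\begin{equation}\label{eq:mgf}
\E\,e^{-\epsilon Y/2}=\big(1-(1-e^{-\epsilon/2})p\big)^n\le e^{-\epsilon np/3},
\end{equation}
which holds because $1-e^{-\epsilon/2}\ge\epsilon/3$ for $\epsilon\in(0,1]$.

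The lower bounds use textbook properties of the Kullback--Leibler divergence. It
is additive over products, it is jointly convex, and it does not increase under
randomized maps. It also satisfies $\KL(P\|Q)\le\E_Q(dP/dQ-1)^2$. We write $\TV$
for total variation distance.

\section{A Rate-Optimal Estimator}

This section states the results and indicates why they hold. The complete proofs
are in the appendices.

\subsection{The Model of Estimation}

The data $X=(X_1,\dots,X_n)$ are independent samples from an admissible $\D$.
Probabilities are over both the data and the algorithm. As in \cite{TVZ20}, the
\emph{sample complexity} $\nsc$ is the least $n$ for which some
$\epsilon$-differentially private algorithm is $(\alpha,\beta)$-accurate. From
now on $\epsilon\in(0,1]$, and
\[
\eta=1-2Lr
\]
is the mass that Assumption~\ref{ass} leaves unconstrained.

\subsection{The Optimal Sample Complexity}

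\begin{theorem}\label{thm:rate}
Let $\alpha\in(0,\min\{R,r\})$ and $\beta\in(0,\frac12)$. Then
$\nsc=O(T_1+T_2+T_3)$. If \eqref{eq:star} holds, then
$\nsc=\Omega(\eta T_1+T_2+T_3)$, and
\[
\nsc=\Theta\left(\frac{\log(1/\beta)}{L^2\alpha^2}
+\frac{\log(1/\beta)}{\epsilon L\alpha}
+\frac{\log(R/\alpha+1)}{\epsilon Lr}\right)
\]
whenever $\eta=\Omega(1)$ or $16L\alpha\le\eta$. If \eqref{eq:star} fails, the
lower bounds hold with an additional factor $(1-2\beta)^2$.
\end{theorem}

\subsection{The Optimal Algorithm}\label{sec:alg}

On input $X$, let $N(t)=\#\{i:X_i\le t\}$. The algorithm outputs a sample
$\hat m$ from the density
\begin{equation}\label{eq:alg}
f_X(t)=\frac{w(t)}{Z},\qquad
w(t)=\exp\Big(-\frac\epsilon2\,\Big|N(t)-\frac n2\Big|\Big),\qquad
Z=\int_{-R}^Rw(s)\,ds,
\end{equation}
on $[-R,R]$. Changing one sample changes $N(t)$ by at most one, so the algorithm
is $\epsilon$-differentially private by Proposition~\ref{prop:em}. Its accuracy
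is described by the next theorem, whose three terms correspond to $T_1$, $T_2$
and $T_3$.

\begin{theorem}\label{thm:tail}
For every admissible $\D$, every $n\ge1$ and every $\alpha\in(0,r)$,
\begin{equation}\label{eq:tail}
\Prob(|\hat m-m|\ge\alpha)\le2e^{-2nL^2\alpha^2/9}
+\frac{18}{\epsilon nL\alpha}\,e^{-\epsilon nL\alpha/9}
+\frac{6R}{\alpha}\,e^{-\epsilon nLr/9}.
\end{equation}
The right side is at most $\beta\in(0,1)$ as soon as
\begin{equation}\label{eq:n}
n\ge9\left(\frac{\log(10/\beta)}{L^2\alpha^2}
+\frac{\log(10/\beta)}{\epsilon L\alpha}
+\frac{\log(R/\alpha+1)}{\epsilon Lr}\right).
\end{equation}
\end{theorem}

For $\beta\le\frac12$ we have $\log(10/\beta)\le5\log(1/\beta)$. Together with
the running time in Section~\ref{sec:time}, this gives Theorem~\ref{thm:up}.

\subsection{Lower Bounds}\label{sec:lb}

An accurate algorithm must produce very different outputs on distributions with
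separated medians. The sample size and the privacy constraint each limit how
different the outputs can be. One lemma records both limits.

\begin{lemma}\label{lem:test}
Let $\D_0,\dots,\D_k$, $k\ge1$, be admissible, with medians at pairwise distance
at least $2\alpha$. Let $\beta<\frac12$ and $q=\beta/k$. If an
$\epsilon$-differentially private algorithm is $(\alpha,\beta)$-accurate with $n$
samples, then for some $j\ge1$,
\[
n\min\big\{\KL(\D_j\|\D_0),\ \epsilon\,\TV(\D_j,\D_0)\big\}
\ge\frac12\log\frac1{4q(1-q)} .
\]
If $q\le\frac13$, the right side is at least $\frac1{20}\log(k/\beta)$.
\end{lemma}

In the next two propositions, the parameters are as in Theorem~\ref{thm:low}.
The non-private term comes from slightly tilting a uniform distribution.

\begin{proposition}\label{prop:stat}
If $16L\alpha\le\eta$, then $\nsc\ge T_1/5120$.
\end{proposition}

The private terms come from sliding a block of density $L$. A short slide gives
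$T_2$, and a slide across all of $[-R,R]$ gives $T_3$.

\begin{proposition}\label{prop:priv}
We have $\nsc\ge T_2/80$ and $\nsc\ge T_3/40$.
\end{proposition}

If $16L\alpha>\eta$, then $\eta T_1\le16T_2$. The two propositions therefore
imply Theorem~\ref{thm:low}.

\subsection{The Edges of the Parameter Range}\label{sec:edges}

The following proposition explains the qualifications in Theorem~\ref{thm:low}.
It is not used in the proofs of Theorems~\ref{thm:up} and~\ref{thm:low}.

\begin{proposition}\label{prop:edge}
Let $\alpha\in(0,\min\{R,r\})$ and $\beta\in(0,\frac12)$.
\begin{enumerate}
\item[(a)] If $L\alpha\ge6\eta$, then $\nsc=O(T_2+T_3)$.
\item[(b)] If $R=r=1$, $L=\frac14$, $\alpha=\frac34$ and
$\beta=\frac12-\frac\epsilon{48}$, then one sample suffices.
\end{enumerate}
\end{proposition}

Take $Lr=\frac12$ in (a) and let $\alpha\to0$ with the other parameters fixed.
Then $\nsc=O(1/\alpha)$, while $T_1$ has order $1/\alpha^2$. In this case the
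admissible distributions are uniform, and the ends of the support locate the
median faster than the empirical median does. The proof of
\cite[Proposition 3.7]{TVZ20} invokes a lower bound of order $1/\alpha^2$ for
locating a uniform distribution, and this is the step that fails.

Next take $0<\eta<\frac1{13}$, $R=r$, $\epsilon=\frac12$ and $L\alpha=6\eta$.
Then $T_3=O(T_2)$ and $T_2=12\eta T_1$, so (a) gives $\nsc=O(\eta T_1)$. Hence
the factor $\eta$ has the best possible order. In (b), $T_2\to\infty$ as
$\epsilon\to0$, so \eqref{eq:star} cannot simply be dropped.

In summary, under \eqref{eq:star} the term $T_1$ is necessary when
$L\alpha\le\eta/16$ and unnecessary when $L\alpha\ge6\eta$. We do not determine
the exact order of $\nsc$ between these thresholds as $\eta\to0$.

\section{A Near-Linear-Time Implementation of the Estimator}\label{sec:time}

As in \cite{TVZ20}, operations on real numbers and draws from the uniform
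distribution take unit time. The following standard procedure samples from
\eqref{eq:alg}.

\begin{enumerate}
\item Clip the samples to $[-R,R]$ and sort them as $y_1\le\dots\le y_n$. Set
$y_0=-R$ and $y_{n+1}=R$.
\item Choose $j\in\{0,\dots,n\}$ with probability proportional to
$(y_{j+1}-y_j)\,e^{-\epsilon|j-n/2|/2}$.
\item Output a uniform point of $(y_j,y_{j+1})$.
\end{enumerate}

Since $N(t)=j$ on $(y_j,y_{j+1})$, the output has density $f_X$. Sorting takes
$O(n\log n)$ time on every input, and the other steps take $O(n)$.

\appendix

\section{Proof for Section~\ref{sec:alg}: The Rate-Optimal Algorithm}\label{app:up}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $h=\alpha/3$, $b=m+2h$ and $\lambda=\epsilon nL/3$. We first bound
$\Prob(\hat m\ge m+\alpha)$. We may assume $m+\alpha\le R$, since otherwise this
probability is zero.

Let $G$ be the event that $N(m+h)\ge n/2$. Each sample is at most $m+h$ with
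probability at least $\frac12+Lh$, so Hoeffding's inequality gives
$\Prob(G^c)\le e^{-2nL^2h^2}$.

On $G$, we have $w(t)=e^{-\epsilon(N(t)-n/2)/2}$ for $t\ge m+h$, and this is
nonincreasing in $t$. Hence $Z\ge\int_{m+h}^bw\ge h\,w(b)$. So, for every
data set and every $t\in[b,R]$,
\[
\mathbf 1_G\,f_X(t)\le\frac1h\,e^{-\epsilon(N(t)-N(b))/2}.
\]
The count $N(t)-N(b)$ is binomial with success probability
$\D((b,t])\ge L\min\{t-b,\,r/3\}$, because $b+r/3\le m+r$. By \eqref{eq:mgf},
\begin{equation}\label{eq:key}
\E\big[\mathbf 1_G\,f_X(t)\big]\le\frac1h\,e^{-\lambda\min\{t-b,\,r/3\}}
\le\frac1h\big(e^{-\lambda(t-b)}+e^{-\lambda r/3}\big).
\end{equation}
Integrating over $t$ from $m+\alpha=b+h$ to $R$ gives
\[
\Prob(\hat m\ge m+\alpha)\le e^{-2nL^2h^2}+\frac{e^{-\lambda h}}{\lambda h}
+\frac{R-m}{h}\,e^{-\lambda r/3}.
\]
Negating the data reflects $f_X$, except at finitely many points. So the same
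bound holds for $\Prob(\hat m\le m-\alpha)$, with $R+m$ in place of $R-m$. The
sum of the two bounds is \eqref{eq:tail}.

Finally, let $\ell=\log(10/\beta)>1$. Since $\alpha<r$, condition \eqref{eq:n}
gives $nL^2h^2\ge\ell$, $\lambda h\ge\ell$ and
$\lambda r/3\ge\ell+\log(R/\alpha+1)$. The three terms of \eqref{eq:tail} are
then at most $2e^{-\ell}$, $2e^{-\ell}$ and $6e^{-\ell}$, and these add up to
$\beta$.
\end{proof}

\section{Proofs for Section~\ref{sec:lb}: Lower Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $M_j$ be the law of the output under $\D_j$, and let $S_j$ be the open
interval of radius $\alpha$ around $m(\D_j)$. These intervals are disjoint, and
$M_j(S_j)\ge1-\beta$ for every $j$. So some $j\ge1$ has $M_0(S_j)\le q$, while
$M_j(S_j)\ge\frac12$. Passing to the indicator of $S_j$,
\[
\KL(M_j\|M_0)\ge\KL\big(\mathrm{Bernoulli}(\tfrac12)\,\|\,\mathrm{Bernoulli}(q)\big)
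=\frac12\log\frac1{4q(1-q)}.
\]
Data processing gives $\KL(M_j\|M_0)\le n\,\KL(\D_j\|\D_0)$. For the other bound,
couple $X\sim\D_j^n$ and $X'\sim\D_0^n$ coordinate by coordinate so that
$\E\,d_H(X,X')=n\,\TV(\D_j,\D_0)$. For fixed inputs, privacy bounds the
log-likelihood ratio of the two outputs, and hence their divergence, by
$\epsilon d_H(X,X')$. Joint convexity then gives
$\KL(M_j\|M_0)\le\epsilon n\,\TV(\D_j,\D_0)$.

For the last claim, $4q^{9/10}(1-q)$ increases on $(0,\frac13]$ and is less than
$1$ at $q=\frac13$. Thus $4q(1-q)\le q^{1/10}$ on that interval.
\end{proof}

We apply the lemma with the medians $\theta_j=(2j-k)\alpha$, $j=0,\dots,k$, where
$k$ is either $K=\lfloor R/\alpha\rfloor\ge1$ or $\min\{2,K\}$. In both cases the
$\theta_j$ lie in $[-R,R]$, and \eqref{eq:star} gives $\beta/k\le\frac13$. In the
second case we also have $|\theta_j|\le2\alpha$.

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
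Take $k=\min\{2,K\}$ and $s=\frac1{2L}-2\alpha$. Let $\D_j$ spread mass $\frac12$
uniformly over each of $[-s,\theta_j]$ and $[\theta_j,s]$. The lengths of these
intervals lie between $\frac1{2L}-4\alpha\ge r$ and $\frac1{2L}$. So the density
of $\D_j$ on $[-s,s]$ lies between $L$ and $L/(1-8L\alpha)$, and $\D_j$ is
admissible with median $\theta_j$. Since $8L\alpha\le\frac12$, we get
$|d\D_j/d\D_0-1|\le16L\alpha$, and therefore
$\KL(\D_j\|\D_0)\le256L^2\alpha^2$. Lemma~\ref{lem:test} gives
$256\,nL^2\alpha^2\ge\frac1{20}\log(1/\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:priv}]
Let $\D_j$ have density $L$ on $[\theta_j-r,\theta_j+r]$ and an atom of mass
$\frac12-Lr$ at each of $\pm(R+2r)$. It is admissible with median $\theta_j$, and
\[
\TV(\D_j,\D_0)=L\min\{\theta_j-\theta_0,\,2r\}.
\]
With $k=\min\{2,K\}$, Lemma~\ref{lem:test} gives
$4\epsilon nL\alpha\ge\frac1{20}\log(1/\beta)$. With $k=K$, it gives
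$2\epsilon nLr\ge\frac1{20}\log(K/\beta)$. To finish, note that
$K/\beta\ge\max\{3,2K\}\ge K+2>R/\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Theorems~\ref{thm:up} and~\ref{thm:low} give everything except the last sentence.
If \eqref{eq:star} fails, then $k=K=1$, and both $\log(1/\beta)$ and
$\log(R/\alpha+1)$ are at most $\log3$. Since $4\beta(1-\beta)=1-(1-2\beta)^2$,
the right side in Lemma~\ref{lem:test} is at least $\frac12(1-2\beta)^2$. The two
proofs above then go through with the additional factor $(1-2\beta)^2$.
\end{proof}

\section{Proof for Section~\ref{sec:edges}: The Edges of the Parameter Range}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
(a) Keep $h=\alpha/3$ and $\lambda=\epsilon nL/3$. Apply
Proposition~\ref{prop:em} with $u_X(t)=\#\{i:|X_i-t|>r+h\}$, and call the
resulting density $g_X$. Let $B$ be the number of samples outside
$I=[m-r,m+r]$. When $|t-m|\le h$ we have $u_X(t)\le B$, and such $t$ fill a
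subinterval of $[-R,R]$ of length at least $h$. So the normalizing constant is at
least $he^{-\epsilon B/2}$.

Now let $|t-m|\ge\alpha$, and let $Y$ be the number of samples in
$I\setminus[t-r-h,t+r+h]$. Then $u_X(t)\ge Y$, so
$g_X(t)\le h^{-1}e^{\epsilon(B-Y)/2}$. The sets counted by $B$ and $Y$ are
disjoint. Their probabilities are $p\le\eta\le Lh/2$ and
$p'\ge L\min\{|t-m|-h,\,2r\}$, respectively. Using
$e^{\epsilon/2}-1\le2\epsilon/3$ and $1-e^{-\epsilon/2}\ge\epsilon/3$, we obtain
\[
\E\,g_X(t)\le\frac1h\Big(1+\frac{2\epsilon}3\,p-\frac\epsilon3\,p'\Big)^n
\le\frac1h\,e^{-\lambda\min\{|t-m|-2h,\ r/3\}}.
\]
This is \eqref{eq:key}, on both sides of $m$ and with no exceptional event. The
rest of Appendix~\ref{app:up} gives \eqref{eq:tail} without its first term, so
$n\ge45\,(T_2+T_3)$ suffices.

(b) Output $\frac12$ with probability $\frac12+\frac\epsilon6$ if $X_1>0$, and
with probability $\frac12-\frac\epsilon6$ if $X_1\le0$. Otherwise output
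$-\frac12$. This is $\epsilon$-differentially private, because
$\frac{3+\epsilon}{3-\epsilon}\le1+\epsilon\le e^\epsilon$. If $|m|<\frac14$,
both outputs have error less than $\frac34$. If $m\ge\frac14$, then
$\Prob(X_1>0)\ge\frac12+\frac1{16}$. The output $\frac12$, whose error is at most
$\frac12$, then has probability at least $\frac12+\frac\epsilon{48}=1-\beta$. The
case $m\le-\frac14$ is symmetric.
\end{proof}

\end{document}
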